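# Anomaly Mediation from Ward Identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Eramo, Thaler and Thomas obtained the anomaly-mediated sfermion spectrum in curved space from an ansatz for the 1PI action. Their result stops at second order in the gravitino mass, omits AdS boundary effects, and contains a coefficient $c_7$ that they attributed to the regulator. We replace the ansatz by Ward identities. For unbroken supersymmetry, we show that anomaly mediation is the short-distance limit of finite-difference relations that are exact in $m_{3/2}$ and in the couplings, and that include the boundary. For broken supersymmetry, we show that $c_7=\frac34r-1$ to all loop orders, where $r$ is a flat-space form factor of the Ferrara–Zumino axial current. The spectrum therefore has no regulator ambiguity. For gauge singlets we evaluate the undetermined trace through three loops, the order at which it first becomes non-zero in flat space.

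## 1 Introduction

A supersymmetric (SUSY) theory coupled to supergravity acquires soft terms controlled by its running [2,3]. These anomaly-mediated terms are present even when SUSY is unbroken in anti-de Sitter (AdS) space [4,5]. To separate the effects that break SUSY from those that do not, one needs the spectrum as a function of two background quantities,

$$
m\equiv F_{\rm SW}=m_{3/2}+\tfrac13K_kF^k,\qquad h\equiv\tfrac1{12}\mathcal R=m_{3/2}^2+F_R .
$$

Flat space has $h=0$, and supersymmetric AdS has $h=|m|^2$.

D'Eramo, Thaler and Thomas [1] described the self-energies of a chiral multiplet by two traces, defined in Sec. 2.1. In terms of the anomalous dimension $\gamma$, they found

$$
\mathcal S=-\tfrac14\dot\gamma|m|^2-(2-\gamma)h, \tag{1.1}
$$

$$
\mathcal T=-\tfrac18\left[\gamma^2+\dot\gamma+(2+4c_7)\gamma\right]|m|^2+\tfrac12(1+c_7)\gamma h . \tag{1.2}
$$

They assumed that the 1PI action is the flat wave-function factor evaluated on a covariantized d'Alembertian. The number $c_7$ is a free coefficient in that operator, and they concluded that $\mathcal T$ depends on the regulator. This leaves the goldstino–fermion–sfermion vertex undetermined already at one loop.

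Other work has concentrated on the local soft terms. Refs. [6,7] discard terms with covariant derivatives on the spurion, noting that they are ultraviolet finite. The coefficient $c_7$ belongs to this discarded class. Di Pietro, Dine and Komargodski [8] derived the local $\dot\gamma|m|^2$ term to all orders from the Ferrara–Zumino (FZ) multiplet, and Ref. [9] developed the local renormalization group in superspace. Gripaios et al. [4] showed that a boundary effect cancels the one-loop AdS gaugino mass on shell. We know of no determination of $c_7$, and of no version of Eq. (1.1) that is exact in $m_{3/2}$.

We supply both, without assuming a form for the 1PI action. The results are as follows.

- **Anomaly Mediation as a Finite Difference.** In supersymmetric AdS, the exact bosonic self-energies are fixed by the fermionic one evaluated at two shifted momenta, Eq. (3.2). This holds with masses, flavor mixing and boundary contributions. A similar identity gives the gaugino mass at every momentum.

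- **The Ambiguity is an $R$-Charge.** For any $m$ and $h$, and to all loop orders, Eq. (1.1) holds and
$$
\mathcal T=-\tfrac18\left[\gamma^2+\dot\gamma+(3r-2)\gamma\right]|m|^2+\tfrac38\gamma r\,h . \tag{1.3}
$$
Here $r$ is the running axial charge of the multiplet in the flat, supersymmetric theory.

- **A Three-Loop Effect in Flat Space.** Write $\mathcal T=\tau|m|^2$ at $h=0$. For a gauge singlet with $W=\frac16\lambda_{ijk}Q^iQ^jQ^k$, the one- and two-loop terms cancel, and
$$
\tau_i=\frac1{64\pi^2}\sum_{jk}|\lambda_{ijk}|^2\,\dot\gamma_j+\text{four loops}. \tag{1.4}
$$

| | One-Loop | Two-Loop | Three-Loop |
|---|---|---|---|
| SUSY AdS$_4$ | $\frac14\gamma m_{3/2}^2$ | $-\frac18(\gamma^2+\dot\gamma)m_{3/2}^2$ | — |
| Curved space | $\frac14\gamma h$ | $-\frac18(\gamma^2+\dot\gamma)h$ | $\tau(\lvert m\rvert^2-h)$ |
| Flat space | — | — | $\tau\lvert m\rvert^2$ |

*Table 1: The trace $\mathcal T$ for a gauge singlet. Each row sums to the all-orders answer. The columns show the order at which each term begins.*

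Sec. 2 fixes notation and finds $c_7$ at a fixed point. Sec. 3 treats unbroken SUSY, and Sec. 4 treats broken SUSY. The appendices contain the AdS integrals and a second derivation of Eq. (1.4).

## 2 Invitation: The Spectrum at a Fixed Point

### 2.1 Self-Energies and Supertraces

We follow the conventions of Ref. [10]. We absorb the compensator $\Phi$ into the matter multiplet, so that $Q=\{\phi,\chi,f\}$ has conformal weight one and $f=F+m\phi$. On a maximally symmetric background with constant $m$, the $\bar QQ$ part of the 1PI action around vanishing fields is

$$
\mathcal L=\begin{pmatrix}\bar\phi&\bar f\end{pmatrix}
\begin{pmatrix}K_{\phi\phi}&K_{\phi f}\\K_{f\phi}&K_{ff}\end{pmatrix}
\begin{pmatrix}\phi\\f\end{pmatrix}
-i\bar\chi\bar\sigma^\mu\mathcal D_\mu K_\chi\chi . \tag{2.1}
$$

The kernels are functions of $\Box=\mathcal D^\mu\mathcal D_\mu$, for spinors as well as scalars. When $m=h=0$ they reduce to one function, $K_{ff}=K_\chi=K_{\phi\phi}/\Box=Z(\Box)$. With a prime denoting $d/d\log\Box$, we define

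$$
\gamma=2Z'/Z,\qquad\dot\gamma=2\gamma',\qquad\text{so that}\qquad Z''/Z=\tfrac14(\gamma^2+\dot\gamma). \tag{2.2}
$$

At large Euclidean momentum we write

$$
K_{ff}\simeq Z\left(1-\frac{\mathcal C_a}\Box\right),\quad
K_\chi\simeq Z\left(1-\frac{\mathcal C_f}\Box\right),\quad
K_{\phi\phi}-\frac{K_{\phi f}K_{f\phi}}{K_{ff}}\simeq Z(\Box-\mathcal C_s). \tag{2.3}
$$

The traces of Ref. [1] are then

$$
\mathcal S=\mathcal C_s+\mathcal C_a-2\mathcal C_f,\qquad\mathcal T=\mathcal C_a-\mathcal C_f . \tag{2.4}
$$

We make two assumptions.

**(A1) Covariance.** The renormalized 1PI action obeys the Ward identities of background supergravity with its compensator. The hidden sector enters only through this background.

**(A2) Short-distance expansion.** The visible sector has no dimensionful couplings, Giudice–Masiero terms or flavor mixing. To each order in perturbation theory, the kernels have an operator product expansion, with coefficients polynomial in the background fields of positive dimension.

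The exact identities of Sec. 3 do not use (A2). Both assumptions are standard when $Q$ is a gauge singlet, with gauge fields allowed in the loops. For a charged multiplet, Eq. (2.1) is gauge dependent, as it is in Ref. [1]. Our general formulas then apply in any gauge that respects (A1) and (A2).

### 2.2 The Conformal Limit

Consider a singlet with $\gamma\neq0$ at a superconformal fixed point. There the compensator decouples [7,8], apart from the rescaling $Q\to\Phi^{-\gamma/2}Q$. This rescaling only shifts $f$ by a multiple of $m\phi$, so $K_{ff}$ and $K_\chi$ are independent of $m$. Hence $\mathcal T=0$ in flat space, and Eq. (1.2) with $\dot\gamma=0$ requires

$$
c_7=-\tfrac12-\tfrac14\gamma=\tfrac34r-1,\qquad r=\tfrac23\left(1-\tfrac12\gamma\right). \tag{2.5}
$$

Here $r$ is the superconformal $R$-charge of $Q$.

No regulator entered this argument, and no coupling-independent $c_7$ satisfies it. Ref. [1] singles out two candidate d'Alembertians. The chiral one ($c_7=0$) fails at one loop, and $\mathcal D_a\mathcal D^a$ ($c_7=-\frac12$) fails at two loops. In Sec. 4 we show that $c_7=\frac34r-1$ survives away from fixed points.

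## 3 Exact Anomaly Mediation in Unbroken AdS

Take $h=m^2$ with $m>0$, work in Euclidean AdS, and impose boundary conditions that preserve the AdS superalgebra. We assume that, for some $\eta>0$, the fermionic and bosonic kernels decay with geodesic distance $d$ at least as fast as $e^{-(2+\eta)md}$ and $e^{-(3/2+\eta)md}$. Two-particle exchange of conformally coupled fields gives the exponents $\frac52$ and $2$, which suffice.

An isometry-invariant kernel acts on eigenfunctions of the Laplace or Dirac operator through a function of the eigenvalue (see Ref. [11] for the spinor harmonics). The Dirac eigenvalue $t$ is imaginary on normalizable modes. With the decay above, the fermionic kernel converges and is analytic for $|{\rm Re}\,t|<(\frac12+\eta)m$.

The squared Dirac operator is $\Box+3m^2$, so we write $K_\chi=\mathcal Z(\Box+3m^2)$, where $\mathcal Z$ may be a flavor matrix. On scalars, define

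$$
\kappa^2=\Box+\tfrac94m^2,\qquad t_\pm=\pm\kappa-\tfrac12m,\qquad P=\Box+2m^2=-t_+t_- , \tag{3.1}
$$

and set $\mathcal Z_\pm=\mathcal Z(t_\pm^2)$. We will show that

$$
\boxed{\;
K_{ff}=\frac{t_+\mathcal Z_+-t_-\mathcal Z_-}{2\kappa},\quad
K_{f\phi}=K_{\phi f}=P\,\frac{\mathcal Z_+-\mathcal Z_-}{2\kappa},\quad
K_{\phi\phi}=P\,\frac{t_+\mathcal Z_--t_-\mathcal Z_+}{2\kappa}\;} \tag{3.2}
$$

with no expansion in $m$ or in the couplings.

Ward identities among AdS propagators go back to Ref. [12]. The fact that SUSY moves spectral parameters into the complex plane was noted for AdS$_2$ in Ref. [13].

### 3.1 Derivation from the AdS Ward Identity

The rigid AdS invariants [10,14] include the chiral bilinear

$$
(Q,Q')=\int\sqrt g\,\left(f\phi'+\phi f'+m\phi\phi'-\chi\chi'\right), \tag{3.3}
$$

and the free action, whose bosonic kernel is ${\rm diag}(P,1)$. Extend Eq. (3.3) to pairs $\Psi=(Q,\bar Q)$ by adding its conjugate. The resulting form is non-degenerate, so any quadratic action can be written as $\frac12(\Psi,\mathbb K\Psi)$. The form is also invariant, so the Ward identity says that $\mathbb K$ commutes with every SUSY variation $\delta$.

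For the free action, $\mathbb K$ is the kinetic map $\mathbb T$, which exchanges chiral and antichiral multiplets. On fermions it is the Dirac operator. On $(\phi,f)$ it acts as

$$
\mathbb T_B=\begin{pmatrix}m&1\\1&0\end{pmatrix}^{-1}\begin{pmatrix}P&0\\0&1\end{pmatrix}
=\begin{pmatrix}0&1\\P&-m\end{pmatrix}. \tag{3.4}
$$

Its eigenvalues solve $t^2+mt=P$, so they are $t_\pm$.

In the interacting theory, the chiral-to-antichiral block of $\mathbb K$ acts on fermions as $\mathbb T\mathcal Z(\mathbb T^2)$, by the definition of $\mathcal Z$. This block commutes with $\delta$ by itself, because $\delta$ does not mix $Q$ with $\bar Q$.

Fix a scalar harmonic with imaginary $\kappa\neq0$. Let $B_\pm$ be the purely bosonic chiral configurations obtained by multiplying it by the eigenvectors of $\mathbb T_B$. Since $\mathbb T$ commutes with $\delta$, the fermionic configuration $\delta B_\pm$ has $\mathbb T^2=t_\pm^2$. It lies inside the strip of convergence, since $|{\rm Re}\,t_\pm|=m/2$. For this block, therefore,

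$$
\delta(\mathbb KB_\pm)=\mathbb K\,\delta B_\pm=\mathcal Z_\pm\mathbb T\,\delta B_\pm=\delta(\mathcal Z_\pm\mathbb TB_\pm). \tag{3.5}
$$

Killing spinors take arbitrary values at a given point. A bosonic configuration annihilated by every $\delta$ thus has $F=0$ and constant $\phi$. Our harmonic has $\Box\neq0$, so constants are excluded, and $\mathbb KB_\pm=\mathcal Z_\pm\mathbb TB_\pm$.

The bosonic kernel is then ${\rm diag}(P,1)\,\mathcal Z(\mathbb T_B^2)$. Interpolating between the two eigenvalues gives

$$
\mathcal Z(\mathbb T_B^2)=\frac{(\mathcal Z_+-\mathcal Z_-)\mathbb T_B+t_+\mathcal Z_--t_-\mathcal Z_+}{2\kappa}. \tag{3.6}
$$

With $t_++t_-=-m$, this is Eq. (3.2).

The same argument applies to the chiral-to-chiral block, which masses and boundary conditions generate. If it equals $\mathcal M(\mathbb T^2)$ on fermions, then it equals $\mathcal M(\mathbb T_B^2)$ on bosons.

The argument also applies on a four-sphere of radius $\rho$, where $m=\bar m=i/\rho$ [14] and no decay assumption is needed. For harmonics with $l\geq1$, the values $t_+=(l+1)m$ and $t_-=-(l+2)m$ belong to adjacent levels of the Dirac spectrum.

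### 3.2 Supertraces and Pole Masses

For one flavor, Eq. (3.2) gives an exact form of the supertrace relation:

$$
K_{\phi\phi}K_{ff}-K_{\phi f}K_{f\phi}=(\Box+2m^2)\,\mathcal Z_+\mathcal Z_- . \tag{3.7}
$$

At short distances, (A2) gives $\mathcal Z(t^2)\simeq Z(t^2)(1-\mathcal C_0/t^2)$ for some $\mathcal C_0=\mathcal O(m^2)$. Set $u=m/2\kappa$, so that $t_\pm^2=\kappa^2(1\mp u)^2$. Then

$$
\frac{Z(t_\pm^2)}{Z(\kappa^2)}\simeq1\mp\gamma u+\tfrac12(\gamma^2+\dot\gamma-\gamma)u^2,\qquad
\frac{Z(\kappa^2)}{Z(\Box)}\simeq1+\frac{9\gamma m^2}{8\Box}.
$$

Expanding $K_\chi$, $K_{ff}$ and Eq. (3.7) in turn gives

$$
\begin{aligned}
\mathcal C_f&=\mathcal C_0-\tfrac32\gamma m^2,\\
\mathcal C_a&=\mathcal C_0-\tfrac18(\gamma^2+\dot\gamma+10\gamma)m^2,\\
\mathcal C_s+\mathcal C_a&=2\mathcal C_0-\left(2+2\gamma+\tfrac14\dot\gamma\right)m^2 .
\end{aligned}
$$

The unknown $\mathcal C_0$ cancels from both traces:

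$$
\mathcal S=-\left(2-\gamma+\tfrac14\dot\gamma\right)m^2,\qquad
\mathcal T=\tfrac18(2\gamma-\gamma^2-\dot\gamma)m^2\qquad(\text{unbroken SUSY}). \tag{3.8}
$$

These are the AdS values found in Ref. [1].

The same identities control the mass shell. Let $\Delta(t^2)$ be the determinant of the full fermionic kernel, including $\mathcal M$. By Sec. 3.1, the full bosonic determinant is $\Delta(t_+^2)\Delta(t_-^2)$. Each of its zeros therefore lies at

$$
\Box=m_\chi^2\pm m\,m_\chi-2m^2,\qquad\text{where }\Delta(m_\chi^2)=0 . \tag{3.9}
$$

This is the mass relation of an AdS chiral multiplet [15], with no trace of $\gamma$ or $\dot\gamma$. Ref. [1] anticipated that boundary terms would be needed to maintain the superalgebra. Eq. (3.2) includes them to all orders and interpolates between Eqs. (3.8) and (3.9).

### 3.3 Gaugino Masses

For an abelian vector multiplet, let $\Pi(P)$ be the kernel of the auxiliary field $D$. At short distances it tends to the 1PI running coupling $1/g^2$. We claim that the four-component gaugino kernel is exactly

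$$
K_\lambda(t)=t\,\Pi(t^2-mt),\qquad t=\gamma^\mu\nabla_\mu . \tag{3.10}
$$

The variations contain $\delta\lambda\propto D\varepsilon$ and $\delta D\propto\bar\varepsilon\,t\lambda$. We choose the sign of $\gamma_\mu$ so that $\nabla_\mu\varepsilon=\frac m2\gamma_\mu\varepsilon$, with $\{\gamma_\mu,\gamma_\nu\}=2g_{\mu\nu}$. Isometries and gauge invariance forbid mixing between $D$ and the photon. The $D\lambda$ terms of the Ward identity therefore read

$$
K_\lambda(D\varepsilon)=t\,(\varepsilon\,\Pi D), \tag{3.11}
$$

with the normalization fixed by the free action.

Let $D$ be a harmonic, and put $e_1=D\varepsilon$ and $e_2=\gamma^\mu\partial_\mu D\,\varepsilon$. Then

$$
te_1=2me_1+e_2,\qquad te_2=(P-2m^2)e_1-me_2 .
$$

Hence $(t^2-mt)e_1=Pe_1$, and Eq. (3.10) solves Eq. (3.11).

The solution is unique. A general invariant kernel is $K_1(t)+\gamma_5K_2(t)$. The spinor $e_1$ has non-zero components with $t=\frac m2\pm\kappa$, and $\gamma_5$ reverses the sign of $t$. The four resulting eigenvalues are distinct, so Eq. (3.11) fixes $K_1$ and $K_2$ on the line ${\rm Re}\,t=m/2$. Analyticity fixes them elsewhere.

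Writing $K_\lambda=Z_\lambda(t^2)\,[t+m_\lambda(t^2)]$, we obtain

$$
m_\lambda(t^2)=t\,\frac{\Pi(t^2-mt)-\Pi(t^2+mt)}{\Pi(t^2-mt)+\Pi(t^2+mt)} . \tag{3.12}
$$

For $|t|\gg m$ this becomes $m\beta_g/g$, to all loop orders. At $t=0$ it vanishes whenever $\Pi(0)$ is finite and non-zero.

### 3.4 Boundary Terms at One Loop

Consider massless matter with the conformal boundary conditions of Ref. [4]. Only the auxiliary-field bubbles need to be computed, which we do in App. A.

For Yukawa interactions, up to an additive constant,

$$
K_{ff}=1+\tfrac\gamma2\Sigma,\qquad\Sigma=\psi\!\left(\tfrac12+\tfrac\kappa m\right)+\psi\!\left(\tfrac12-\tfrac\kappa m\right), \tag{3.13}
$$

where $\psi$ is the digamma function. The first relation in Eq. (3.2) is solved by

$$
\mathcal Z(t^2)=1+\tfrac\gamma2\left[\psi\!\left(1+\tfrac tm\right)+\psi\!\left(1-\tfrac tm\right)\right],
$$

because $\psi(x+1)=\psi(x)+1/x$ gives $\mathcal Z_\pm=1+\frac\gamma2(\Sigma-m/t_\pm)$. For the difference of two solutions, $t\mathcal Z$ would extend to an entire, antiperiodic function of polynomial growth, which must vanish. The remaining relations then give

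$$
K_{f\phi}=-\tfrac12\gamma m,\qquad K_{\phi\phi}=P\left(1+\tfrac\gamma2\Sigma\right)-\tfrac12\gamma m^2 . \tag{3.14}
$$

Since $P\Sigma\to m^2$ as $P\to0$, the one-loop correction to $K_{\phi\phi}$ vanishes on the tree-level mass shell.

For supersymmetric QED with charges $\pm1$, Eq. (3.12) at $t=i\nu m$ gives

$$
m_\lambda=\frac{g^2m}{8\pi^2}\left(1-\frac{\pi\nu}{\sinh\pi\nu}\right). \tag{3.15}
$$

The first term is the anomaly-mediated mass, and the second comes from the boundary. Their cancellation at $\nu=0$ is the result of Ref. [4]. Off shell, the boundary term falls exponentially.

## 4 All-Orders Sfermion Spectrum for Broken SUSY

We now let $m$ and $h$ be independent and derive Eqs. (1.1) and (1.3).

By (A2) and $R$-symmetry, each $\mathcal C$ in Eq. (2.3) is a linear combination of $m\bar m$, $h$ and condensates of dimension two. At vanishing classical fields, these condensates are scalar bilinears, which are lowest components of superfields. They already saturate the dimension, so their Wilson coefficients are evaluated at $m=h=0$.

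A constant lowest component does not break flat SUSY. Each condensate therefore shifts the three $\mathcal C$'s equally and drops out of $\mathcal S$ and $\mathcal T$.

The traces are thus linear in $m\bar m$ and $h$, and independent of the state and the boundary conditions. Eq. (3.8) gives them on the line $h=m\bar m$. For this purpose we may use the sphere, so the decay assumption of Sec. 3 is not needed. It remains to find them at $h=0$.

### 4.1 The Running $R$-Charge

In flat space, take the pure phase $\Phi=e^{ia\cdot y}$, where $y=x+i\theta\sigma\bar\theta$. A constant phase of $\Phi$ has no effect in perturbation theory, so the kernels remain translation invariant. Acting on $f\propto e^{ip\cdot x}$, and to first order in $a$,

$$
K_{ff}=Z+N\,\frac{a\cdot p}{p^2},\qquad N\equiv(3r-2)Z' . \tag{4.1}
$$

This defines $r(p^2)$. Only the product $\gamma r$ enters the spectrum, and it is well defined even where $\gamma=0$.

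To interpret $r$, remove the phase by a local $R$-rotation. This replaces $f$ by $e^{2ia\cdot x}f$. It also turns $a_\mu$ into a constant vector auxiliary field, which is the source of the FZ axial current. The kernel becomes $Z+3(r-2)Z'\,a\cdot p/p^2$, which is $Z$ evaluated at momentum $p+\frac32(r-2)a$.

Thus $r-2$ is the charge of $f$, as measured by a zero-momentum insertion of that current in the supersymmetric theory. At a fixed point the current is conserved, and $r$ is given by Eq. (2.5).

### 4.2 Constraints from Poincaré Supersymmetry

Take $\Phi=c+\sqrt2\theta\zeta+\theta^2m$ with constant components. The most general $\bar QQ$ action is

$$
\Gamma=\int d^4\bar y\,d^2\bar\theta\int d^4y\,d^2\theta\;\bar Q(\bar y,\bar\theta)\,Q(y,\theta)\int\frac{d^4p}{(2\pi)^4}\,e^{-ip\cdot(y-\bar y-2i\theta\sigma\bar\theta)}\,\widetilde K . \tag{4.2}
$$

Let $w=-2\theta\sigma^\mu\bar\theta\,p_\mu$, so that $w^2=2\Box\,\theta^2\bar\theta^2$ with $\Box=-p^2$. For $\zeta=0$, the component kernels are read off from

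$$
e^w\widetilde K=K_{ff}+wK_\chi+\theta^2K_{f\phi}+\bar\theta^2K_{\phi f}+\theta^2\bar\theta^2K_{\phi\phi}. \tag{4.3}
$$

SUSY shifts $\theta$ and $\bar\theta$ independently and preserves the exponent in Eq. (4.2). Hence $\widetilde K$ depends on $\theta$ only through $\Phi$ and $\xi=(\zeta+\sqrt2\theta m)/\Phi$, and likewise for $\bar\theta$.

The variables $\xi$ and $m/\Phi$ have dimensions $\frac12$ and $1$, and $R$-charges $-1$ and $-2$. Lorentz, scale and $R$ invariance leave

$$
\widetilde K=Z\!\left(\frac\Box{\Phi\bar\Phi}\right)+Y\,\frac{\xi\sigma^\mu\bar\xi\,p_\mu}{p^2}+U\,\frac{m\bar m}{\Phi\bar\Phi\,\Box}+\dots, \tag{4.4}
$$

where $Y$ and $U$ are unknown functions of $\Box/\Phi\bar\Phi$. The omitted terms contain condensates, or at least three factors of $\xi$, $m$ and their conjugates.

Now set $c=1$ and $\zeta=0$. The second term becomes $Y|m|^2w/\Box$, and Eq. (4.3) gives

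$$
\begin{aligned}
K_{ff}&=Z+U|m|^2/\Box, & K_{f\phi}&=-mZ',\qquad K_{\phi f}=-\bar mZ',\\
K_\chi&=Z+(U+Y)|m|^2/\Box, & K_{\phi\phi}&=Z\Box+(Z''+U+2Y)|m|^2 .
\end{aligned}
$$

Both unknown functions cancel from $\mathcal S$, and $U$ cancels from $\mathcal T$:

$$
\mathcal S=-\tfrac14\dot\gamma|m|^2,\qquad\mathcal T=\tau|m|^2,\qquad\tau=Y/Z\qquad(\text{flat space}). \tag{4.5}
$$

### 4.3 Constraints from Conformal Supersymmetry

The remaining function $Y$ is fixed by a special superconformal transformation. By (A1), this is a symmetry of $\Gamma$ when $\Phi$ transforms along with $Q$. Choose $\epsilon(x)=x_\mu\sigma^\mu\bar\eta$ and $\bar\epsilon=0$. A weight-one multiplet then transforms as

$$
\begin{aligned}
\delta\phi&=\sqrt2\epsilon\chi, &\delta\chi&=\sqrt2\epsilon f, &\delta f&=0,\\
\delta\bar\phi&=0, &\delta\bar\chi&=i\sqrt2\left(\bar\sigma^\mu\epsilon\,\partial_\mu\bar\phi-2\bar\eta\bar\phi\right), &\delta\bar f&=i\sqrt2\epsilon\sigma^\mu\partial_\mu\bar\chi .
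\end{aligned} \tag{4.6}
$$

Consider the coefficient of $\bar f(x')f(0)$ in $\delta\Gamma$. Among the matter variations, only $\delta\chi$ could contribute, and it does not because $\epsilon(0)=0$. So $K_{ff}(x',0)$ is invariant under the variation of the background alone.

Start from $\Phi=1+\sqrt2\theta\zeta$ and $\bar\Phi=1$. Applying Eq. (4.6) to the compensator, the only non-zero variations are

$$
\delta\bar\zeta=-2\sqrt2\,i\bar\eta,\qquad
\delta c(x)=\sqrt2\,x_\mu\,\zeta\sigma^\mu\bar\eta=2ia\cdot x,\qquad
a^\mu\equiv\tfrac14\zeta\sigma^\mu\delta\bar\zeta . \tag{4.7}
$$

Split $(\delta c,\delta\bar c)=(2ia\cdot x,0)$ into a phase $(ia\cdot x,-ia\cdot x)$ and a Weyl factor $(ia\cdot x,ia\cdot x)$. The kernel $K_{ff}$ then receives three contributions.

1. By Eq. (4.4), $\delta\bar\zeta$ contributes $4Y\,a\cdot p/p^2$.

2. By Eq. (4.1), the phase contributes $N\,a\cdot p/p^2$.

3. A linear Weyl factor is generated from $c=1$ by a special conformal transformation. Let $K_0$ be the flat position-space kernel. Covariance gives
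$$
K_{ff}(x',x)=c(x)^2c(x')^2\,K_0\big(c(x)c(x')(x-x')^2\big).
$$
The first-order change is $-[\delta c(x)+\delta c(x')]$ times the Fourier transform of $Z'$. At $x=0$, multiplication by $ia\cdot x'$ is $-a\cdot\partial_p$. The contribution is therefore $a\cdot\partial_pZ'=2Z''\,a\cdot p/p^2$.

The sum must vanish:

$$
4Y+N+2Z''=0 . \tag{4.8}
$$

Using Eqs. (2.2) and (4.1), we find

$$
\tau=-\tfrac18\left[\gamma^2+\dot\gamma+(3r-2)\gamma\right]. \tag{4.9}
$$

This vanishes at a fixed point, in agreement with Sec. 2.2.

### 4.4 Supertraces and Goldstino Couplings

Eqs. (3.8) and (4.5) give the two linear functions on two independent lines. For general $m$ and $h$, therefore,

$$
\boxed{\;
\mathcal S=-\tfrac14\dot\gamma|m|^2-(2-\gamma)h,\qquad
\mathcal T=\tfrac18(2\gamma-\gamma^2-\dot\gamma)h+\tau\left(|m|^2-h\right)\;} \tag{4.10}
$$

Inserting Eq. (4.9) gives Eq. (1.3). Both of its terms match Eq. (1.2) when

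$$
c_7=\tfrac34r-1 . \tag{4.11}
$$

Two regularizations that obey (A1) differ by local covariant counterterms. In the theories of (A2), these only redefine couplings and field normalizations. The functions $\gamma$ and $\gamma r$ are ratios of renormalized Green functions and are unaffected. Thus $\mathcal T$ is as regulator independent as $\mathcal S$. The apparent ambiguity in Ref. [1] arose because the ansatz used only $Z$, whereas the answer also involves the vertex function $N$.

Ref. [1] obtains the goldstino couplings $\mathcal G^{\mathcal S}$ and $\mathcal G^{\mathcal T}$ from the traces by the substitutions $|m|^2\to\frac13K_kF^km$ and $h\to F_R$. Adopting that rule, we get

$$
\mathcal G^{\mathcal T}=\tfrac13\tau\,K_kF^k\,m+\tfrac38\gamma r\,F_R . \tag{4.12}
$$

In flat space with $\langle K_k\rangle=0$, the coefficient of $\widetilde G_L\chi\phi^*/F_{\rm eff}$ is then

$$
\mathcal G^{\mathcal S}-\mathcal G^{\mathcal T}=\left[2-\tfrac34\gamma-\tfrac18(\gamma^2+\dot\gamma)-\tau\right]m_{3/2}^2 . \tag{4.13}
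$$

### 4.5 The Leading Term in Flat Space

We finally compute $\tau$ for a gauge singlet. After a shift of $f$ that leaves $K_{ff}$ and $K_\chi$ unchanged, the theory with $\Phi=1+\theta^2m$ is an ordinary softly broken theory. It has one-loop $A$-terms and gaugino masses, and two-loop scalar masses $m_j^2=-\frac14\dot\gamma_j|m|^2$ [2,7].

An insertion proportional to $|m|^2$ therefore costs at least two loop orders. The tree-level $K_{ff}$ and $K_\chi$ contain no soft terms, so $\tau$ vanishes through two loops.

At three loops we need only the one-loop graphs with soft insertions. For a singlet these have two Yukawa vertices, and only the scalar masses can enter. With $\int_q=\int d^4q/(2\pi)^4$ over Euclidean momenta,

$$
\begin{aligned}
K_{ff}&=1+\frac12\sum_{jk}|\lambda_{ijk}|^2\int_q\frac1{(q^2+m_j^2)\,((p-q)^2+m_k^2)},\\
K_\chi&=1+\sum_{jk}|\lambda_{ijk}|^2\int_q\frac{p\cdot(p-q)/p^2}{(q^2+m_j^2)\,(p-q)^2}.
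\end{aligned} \tag{4.14}
$$

At zero mass, both give $\gamma_i=-\sum_{jk}|\lambda_{ijk}|^2/16\pi^2$. At first order in the masses, the infrared logarithms cancel in the difference:

$$
\frac{\mathcal T_i}{p^2}=K_{ff}-K_\chi=-\frac1{p^2}\sum_{jk}|\lambda_{ijk}|^2m_j^2\int_q\frac{p\cdot q}{q^4(p-q)^2}. \tag{4.15}
$$

The angular average of $p\cdot q/(p-q)^2$ is $\frac12\min(q^2/p^2,\,p^2/q^2)$, so the integral equals $1/16\pi^2$. Hence

$$
\mathcal T_i=-\frac1{16\pi^2}\sum_{jk}|\lambda_{ijk}|^2m_j^2 , \tag{4.16}
$$

which is Eq. (1.4).

For $W=\frac16\lambda Q^3$ one has $\dot\gamma=-3\gamma^2$ at leading order, and so $\mathcal T=\gamma\mathcal S=\frac34\gamma^3|m|^2$. This calculation did not use Eq. (4.8). App. B recovers it from the axial form factor, which tests the sign and normalization of that identity.

## 5 Conclusions

The curved-space spectrum of anomaly mediation follows from Ward identities. With unbroken SUSY, the bosonic and fermionic self-energies are the same function evaluated at arguments displaced by $m_{3/2}/2$. The familiar $A$-terms, scalar masses and gaugino masses are the first terms in the expansion of this displacement. The unexpanded identities also contain the boundary effects that enforce the AdS mass relations.

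With broken SUSY, both traces are fixed by two functions of the flat supersymmetric theory, $\gamma$ and $\gamma r$. This confirms the supertrace $\mathcal S$ of Ref. [1] without its ansatz. It also corrects the conclusion that $\mathcal T$ depends on the regulator.

Several limitations remain. For broken SUSY we worked only to second order in $m_{3/2}$. The goldstino couplings rely on the substitution rule of Ref. [1], which we did not rederive. The traces are off-shell quantities, and our explicit values of $r$ and $\tau$ are for gauge singlets. For charged fields, Eq. (4.10) holds in any gauge that satisfies our assumptions, but $r$ must be computed in that gauge.

## A One-Loop Bubbles in AdS

Set $m=1$ and use Poincaré coordinates. The direct and image propagators are [4]

$$
G_{d,i}=\frac{zz'}{4\pi^2\left[\vec x^{\,2}+(z\mp z')^2\right]},
$$

with $\langle\phi\bar\phi\rangle=G_d$ and, in QED, $\langle\phi_+\phi_-\rangle=G_i$.

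The spectral function of a kernel is its eigenvalue on $z^{3/2+\kappa}$. Using $\int d^3x\,(\vec x^{\,2}+b^2)^{-2}=\pi^2/|b|$, with $z=e^s$ and $z'=1$, we find

$$
\widehat{G_d^2}=\frac1{16\pi^2}\int\frac{ds\,e^{\kappa s}}{2|\sinh(s/2)|},\qquad
\widehat{G_i^2}=\frac1{16\pi^2}\int\frac{ds\,e^{\kappa s}}{2\cosh(s/2)} .
$$

The divergence at $s=0$ is independent of $\kappa$. Expanding in powers of $e^{-|s|}$ gives, up to constants,

$$
\begin{aligned}
16\pi^2\,\widehat{G_d^2}&=-\psi\!\left(\tfrac12+\kappa\right)-\psi\!\left(\tfrac12-\kappa\right),\\
16\pi^2\left(\widehat{G_d^2}-\widehat{G_i^2}\right)&=-\psi\!\left(\tfrac34+\tfrac\kappa2\right)-\psi\!\left(\tfrac34-\tfrac\kappa2\right).
\end{aligned}
$$

The Yukawa kernel is $K_{ff}=1+\frac12\sum_{jk}|\lambda_{ijk}|^2\,\widehat{G_d^2}$, which gives Eq. (3.13).

In QED, $D$ couples to $|\phi_+|^2-|\phi_-|^2$, so $\Pi=g^{-2}+2\big(\widehat{G_d^2}-\widehat{G_i^2}\big)$. The arguments $P=t^2\mp t$ correspond to $\kappa=t\mp\frac12$. The digamma reflection formula gives

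$$
8\pi^2\left[\Pi(t^2-t)-\Pi(t^2+t)\right]=\frac2t-\pi\cot\frac{\pi t}2-\pi\tan\frac{\pi t}2=\frac2t-\frac{2\pi}{\sin\pi t}.
$$

Inserting this in Eq. (3.12) gives Eq. (3.15).

## B The Three-Loop Trace from the Axial Current

Here we compute $N+2Z''$ in a pure Yukawa theory, with $m=0$ and $\Phi=e^{ia\cdot y}$.

Let $x$ and $x'$ be the positions of the unbarred and barred fields. Call a two-point function *minimal* if its first-order dependence on $a$ comes from replacing the renormalization scale $\mu^2$ by $\mu^2e^{ia\cdot(x-x')}$. Pointwise products of minimal functions are minimal.

In momentum space, $ia\cdot(x-x')$ acts as $a\cdot\partial_p$ on kernels and as $-a\cdot\partial_p$ on propagators. A minimal $K_{ff}$ equals $Z-a\cdot\partial_pZ'$. The non-minimal part of $K_{ff}$ is therefore $(N+2Z'')\,a\cdot p/p^2$.

The compensator appears at vertices and on external legs, raised to powers proportional to anomalous dimensions. Through two loops, the $a$-dependence thus comes only from tree and one-loop graphs. All their vertices sit at $x$ or $x'$, so by the renormalization group equation the kernels are minimal to this order. In particular, $N+2Z''=0$ through two loops.

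Inverting the minimal scalar kernel $p^2Z-a\cdot\partial_p(p^2Z')$ gives the propagator $G$. It differs from its own minimal form $G_{\min}$:

$$
G=\frac1{p^2Z}+\frac{2a\cdot p}{p^4Z^2}(Z'+Z''),\qquad
G_{\min}=\frac1{p^2Z}-a\cdot\partial_p\frac{Z'}{p^2Z^2},
$$

$$
G-G_{\min}=\dot\gamma\,\frac{a\cdot p}{p^4Z}.
$$

At leading order, this difference is $\frac12\dot\gamma\,ia\cdot(x-x')$ times the free position-space propagator.

At separated points, $K_{ff}=\frac12\sum_{jk}|\lambda_{ijk}|^2G_jG_k$ plus higher skeleton graphs. Chirality forbids a two-loop skeleton, and the $a$-dependence of the three-loop skeleton starts at four loops. The non-minimal part at three loops is therefore

$$
\sum_{jk}\frac{\dot\gamma_j+\dot\gamma_k}2\;a\cdot\partial_p\left(-\frac{|\lambda_{ijk}|^2}{32\pi^2}\log p^2\right)
=-\frac1{16\pi^2}\sum_{jk}|\lambda_{ijk}|^2\dot\gamma_j\,\frac{a\cdot p}{p^2}.
$$

Eq. (4.8) gives $\tau=-(N+2Z'')/4Z$, which reproduces Eq. (1.4).
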